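# Time between bursts near complete synchronization in large rings and chains of phase oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time $T$ between bursts in the Kuramoto model with nearest neighbour coupling, just below the critical coupling $K_c$, for a large number $N$ of oscillators with disordered frequencies. For a ring with $K_c-K$ of order $K_c/N$, we prove that $T$ is of order $N^2/K$. It grows at most logarithmically towards the threshold and crosses over to the law $(K_c-K)^{-1}$ away from it. For an open chain we prove one asymptotic formula, uniform down to $K_c$, which contains a square-root, a logarithmic and a linear regime with their exact coefficients. The square-root law holds there if and only if $(K_c-K)/K_c\ll(N\log N)^{-2}$.

**Just before a ring of oscillators locks, it stays almost synchronized for long periods separated by short bursts. The length of these periods is usually described by the square-root law of a saddle-node bifurcation, which treats the slipping pair of oscillators as if the others were frozen. In a large system each slip unloads the rest of the ring, and the load returns only by diffusion. This paper shows that the diffusion sets the time between bursts, and computes the resulting laws.**

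## I. Introduction

Phase oscillators are a standard description of synchronization [1,2], and the version with nearest neighbour coupling also describes ladders of Josephson junctions [3]. Ermentrout and Kopell [4] showed that the loss of locking in a chain can produce a limit cycle with two frequency plateaus. Strogatz and Mirollo [5] related locking to the partial sums of the frequencies. Zheng, Hu and Hu [6] observed the bursts numerically, with intervals growing as $(K_c-K)^{-1/2}$. El-Nashar, Muruganandam, Ferreira and Cerdeira [7] traced the bursts to one critical phase difference. Holding its neighbours fixed, they obtained

$$T\approx\frac{3\pi}{\sqrt{2K_c(K_c-K)}}.\tag{1}$$

They proposed the scaling as universal and left open boundaries for later study.

Subsequent work determined the critical coupling [8,9], classified the stable locked states [10,11] and compared rings with chains [12]. Clusters far below $K_c$ were treated by renormalization [13]. To our knowledge, the dependence of the burst interval on $N$ and the range of validity of the square-root law have not been established.

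Here we derive the burst interval from the full equations, with errors controlled as $N\to\infty$ and uniformly in time. That a saddle-node exponent may survive only in a shrinking window is familiar from the depinning of charge density waves [14]. The limiting dynamics that we find has the form of a spike response model [15].

Section II states the laws for the ring and the chain and proves them, starting from the analysis of a single burst. Section III summarizes the results and their limits.

## II. Behaviour of the time between bursts near complete synchronization

### A. The model and the laws for $T$

The model is

$$\dot\theta_i=\omega_i+\frac K3\left[\sin(\theta_{i+1}-\theta_i)+\sin(\theta_{i-1}-\theta_i)\right],\qquad i=1,\dots,N.\tag{2}$$

We begin with the ring. Link $i$ carries the phase difference $\phi_i=\theta_{i+1}-\theta_i$. Let $\omega_0$ be the mean frequency, and let $X_i=\sum_{j\le i}(\omega_0-\omega_j)$ have its maximum at $l$ and its minimum at $l'$. We call these two links *critical* and the others *ordinary*. The critical links cut the ring into clusters of $n$ and $N-n$ oscillators. Put $m=n(N-n)/N$ and

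$$\begin{gathered}K_0=\tfrac32(X_l-X_{l'}),\qquad \epsilon=\frac{K_0-K}{K},\qquad \xi_i=\frac{2X_i-X_l-X_{l'}}{X_l-X_{l'}},\\ x_i=(1+\epsilon)\xi_i,\qquad y_i=x_i-\sin\phi_i.\end{gathered}\tag{3}$$

From now on we use the frame rotating at $\omega_0$ and **measure time in units of $3/K$**. With $\nabla y_i=y_{i+1}-y_i$ and $\Delta y_i=y_{i+1}-2y_i+y_{i-1}$, Eq. (2) gives

$$\dot\theta_i=y_{i-1}-y_i,\qquad \dot\phi_i=-\Delta y_i,\qquad \dot y_i=\cos\phi_i\,\Delta y_i.\tag{4}$$

Note that $y_l\ge\epsilon$ and $y_{l'}\le-\epsilon$ always hold.

Let $K_c$ be the least coupling at which a locked state exists. Locking means that $y$ is constant, which requires $\epsilon\le0$. If $\epsilon\le-\pi/N$, then $\sum_i\arcsin(x_i-y)$ passes through a multiple of $2\pi$ as the constant $y$ ranges over $[\epsilon,-\epsilon]$. Hence, as in Refs. [9,11],

$$K_0\le K_c\le K_0/(1-\pi/N).\tag{5}$$

For the open chain we set $\phi_0=\phi_N=0$. After reversing all signs if necessary, $X_l=\max|X_i|$. There is one critical link, and we take $K_0=K_c=3X_l$, $\xi_i=X_i/X_l$ and $n=l$. Equation (4) holds with $y_0=y_N=0$.

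We consider sequences of systems with the following property.

**(H)** The profiles $\xi_{\lfloor Nz\rfloor}$ converge uniformly to a continuous function $\xi(z)$. We have $|\xi|<1$ except at one point $z_0$ where $\xi=1$ and, for the ring, one point $z_1$ where $\xi=-1$. The sum of $(1-\xi_i^2)^{-3/2}$ over the ordinary links is $O(N)$.

Section II F shows that independent random frequencies satisfy (H). Write $\mu=\lim m/N$ and $\rho(z)=(1-\xi(z)^2)^{-1/2}$. Let $\lambda_k,f_k$ be the eigenpairs of $-f''=\lambda\rho f$, normalized by $\int\rho f_k^2=1$. The boundary conditions are periodic for the ring and Dirichlet on $[0,1]$ for the chain. In both cases $\lambda_1$ is the smallest positive eigenvalue.

Fix $A>0$ and suppose $|\epsilon|\le A/N$. A state is *nearly locked* if $|\phi_i|<\pi/2$ on the ordinary links and $|\dot\theta_i|\le A/N^2$ for all $i$. Then $|y_i|\le2A/N$. Such states exist once $A$ is large compared with $1+N|\epsilon|$: take $y$ linear on each cluster and, on the ring, adjust an additive constant as in the proof of (5).

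**Theorem 1 (ring).** *Assume (H). There are $c,C>0$ such that the following holds for large $N$, for $|\epsilon|\le A/N$ and for every nearly locked initial state.*

*(i) Ordinary links never slip. Link $l$ slips only forwards and $l'$ only backwards, by $2\pi$ at a time, and their slip counts $\nu(t),\nu'(t)$ differ by at most $C$. Each burst lasts at most $CN^{7/4}$. Two slips of the same link are at least $cN^2$ apart.*

*(ii) If $N(K_c-K)/K\to\alpha>0$, then for large $N$ no interval longer than $N^2[\lambda_1^{-1}\log(1/\alpha)+C]$ is free of slips.*

*(iii) If $N\epsilon\to a>0$, then for large $N$ every limit point $\bar T$ of $t/\nu(t)$ as $t\to\infty$ satisfies*

$$(1-r(a))\,\frac{\pi m}{\epsilon}\le\bar T\le\frac{\pi m}{\epsilon},\qquad\text{where } r(a)\to0\text{ as }a\to\infty.$$

In the original units, (iii) and (5) give $\bar T\simeq3\pi m/(K_c-K)$ for large $a$. The exponent is $-1$, so no choice of prefactor makes a square-root law valid across this window.

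For the chain we obtain the whole crossover. Define $F(a)$ as the unique positive solution of

$$2\pi\sum_{k\ge1}\frac{f_k(z_0)^2}{e^{\lambda_kF}-1}=a.\tag{6}$$

**Theorem 2 (open chain).** *Assume (H). Every sufficiently late interval $T$ between consecutive slips satisfies*

$$T=(1+o(1))\left[\pi m\sqrt{2/\epsilon}+N^2F(N\epsilon)\right].\tag{7}$$

*The error tends to zero as $N\to\infty$, uniformly over $0<\epsilon\le A/N$ and over nearly locked initial states. Moreover, $F(a)\sim\lambda_1^{-1}\log(1/a)$ as $a\to0$, and $F(a)\sim2\pi\mu/a$ as $a\to\infty$.*

In the original units, Eq. (7) contains three regimes.

| Range of $\epsilon=(K_c-K)/K$ | Time between bursts |
|---|---|
| $\epsilon\ll(N\log N)^{-2}$ | $3\pi m\sqrt{2/[K_c(K_c-K)]}$ |
| $(N\log N)^{-2}\ll\epsilon\ll N^{-1}$ | $\dfrac{3N^2}{\lambda_1K_c}\log\dfrac{K_c}{N(K_c-K)}$ |
| $\epsilon=a/N$ with $a$ large | $6\pi m/(K_c-K)$ |

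Equation (1) is the first line with $m=1/2$, the value for two oscillators.

The reflection $\theta_{1-i}=\theta_i$ turns a chain into a mirror-symmetric ring of $2N$ oscillators with $l'=-l$. It is therefore enough to prove the lemmas below for rings. Each statement about $l$ has a counterpart for $l'$, obtained by reversing signs.

### B. A single burst

Set $\psi_i=\arcsin x_i-\phi_i$ on the ordinary links, and

$$\psi_l=\tfrac\pi2-\phi_l+2\pi\nu(t),\qquad \psi_{l'}=-\tfrac\pi2-\phi_{l'}-2\pi\nu'(t).$$

Then $y_i=h_i(\psi_i)$. For an ordinary link, $h_i(0)=0$ and $h_i'=\cos\phi_i$. Between slips,

$$\dot\psi_i=\Delta y_i,\qquad h_l(\psi)=\epsilon+1-\cos\psi,\qquad\cos\phi_l=\sin\psi_l.\tag{8}$$

Let $b=N^{-3/4}$, and define the small angle $\beta>0$ by $h_l(\beta)=b$. Initially $|\psi_l|<\beta$. A *slip time* of $l$ is a time at which $\psi_l$ reaches $-\beta$. At that time $\nu$ increases by one, so $\psi_l$ jumps to $2\pi-\beta$.

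Put $\rho_i=(1-x_i^2)^{-1/2}$ on ordinary links and $\rho_i=1$ on critical links. By (H), $\sum\rho_i^3\le CN$, and $\rho_{\lfloor Nz\rfloor}\to\rho$ in $L^2$. In particular $1-x_i^2\ge cN^{-2/3}\gg b$ on ordinary links. Uniformly on those links,

$$|y_i|\le b\quad\Longrightarrow\quad\rho_i\cos\phi_i=1+o(1),\qquad\rho_iy_i=(1+o(1))\psi_i.\tag{9}$$

Fix a large constant $B$. Let $t^*$ be the first time at which either $\|\psi\|_1\ge B$ or $\cos\phi_i=0$ for an ordinary link. Section II D will show that $t^*=\infty$. Until then we work on $[0,t^*]$, where $\|\psi\|_1$ and $\|y\|_1$ are bounded, and constants may depend on $A$ and $B$.

Wherever $\cos\phi_i\ge0$, Eq. (4) obeys the maximum principle. Strict bounds persist, because a nonnegative solution $u$ of $\dot u_i=\cos\phi_i\,\Delta u_i$ satisfies $\dot u_i\ge-2u_i$.

We also need a bound on time integrals. Take a smooth $\zeta(z)$ equal to $1$ near $z_0$ and to $-1$ near $z_1$. The sum $\sum\zeta(i/N)\psi_i$ is bounded, has derivative $O(N^{-2})$, and increases by $2\pi$ at each slip. So an interval of length $u\le N^2$ contains at most $C$ slips. The integrals $V_i=\int y_i\,dt$ over this interval then satisfy $\|\Delta V\|_1\le C$ and $\|V\|_1\le Cu$. It follows that

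$$|\nabla V_i|\le C,\qquad|V_i|\le C\sqrt u.\tag{10}$$

The first lemma is a smoothing estimate by Nash's method [16].

**Lemma 1.** *Let $I$ be an arc of at least $\eta N$ links on which $\cos\phi_i\ge0$ during $[s,s+u]$, with $u\le N^2$. At time $s+u$, on the middle half of $I$,*

$$|y_i|\le C_\eta N/u,\qquad\sum(\nabla y_i)^2\le C_\eta N/u^2.$$

*If $s=0$, these bounds hold with $u$ replaced by $N^2$.*

*Proof.* We use the identity

$$\nabla(\chi^2v)_i\,\nabla v_i=(\nabla(\chi v)_i)^2-v_iv_{i+1}(\nabla\chi_i)^2.\tag{11}$$

Let $\chi$ be the square of a cutoff with gradient $O(1/N)$, supported in $I$ and equal to 1 on its middle three quarters. Put

$$E=\sum\chi_i^2\int_0^{\psi_i}h_i,\qquad D=\sum(\nabla(\chi y)_i)^2,\qquad Z=\max|\chi_iy_i|.$$

Then $Z^2\le ND$. Since each $h_i$ is increasing on the range in use, $-C/N\le E\le CZ$. Also $(\nabla\chi_i)^2\le CN^{-2}\max(\chi_i,\chi_{i+1})$. So (8) and (11) give

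$$\dot E\le-D+CZ/N^2\le-D/2+C/N^3\le-cE_+^2/N+C/N^3.$$

Hence $E\le CN/u$ on the second half of the time interval, and $\int D\,dt\le CN/u$ over that half. In particular $D\le CN/u^2$ at some time in it.

Now take a cutoff $\tilde\chi$ equal to 1 on the middle half of $I$ and supported well inside $\{\chi=1\}$. Apply (11) to $v=\nabla y$. Using $0\le\cos\phi_i\le1$, we get $\frac d{dt}\sum\tilde\chi^2(\nabla y)^2\le CD/N^2$. This proves the gradient bound. The bound on $|y_i|$ follows, because $|y_i|\le C/N$ at some link of the middle half.

If $s=0$, we start instead from $E\le C/N$ and $\sum(\nabla y)^2\le C/N^3$. ∎

Choose $\eta_0>0$ such that $\xi>0.99$ for $|z-z_0|\le3\eta_0$. Let $W=\{|i-l|\le\eta_0N\}$, and let $W'$ be the corresponding window around $l'$. Lemma 1 bounds $y$ outside the windows and at their edges. The minimum principle, with $y_l\ge\epsilon$, then gives a lower bound inside $W$. So for some $C_1\ge A$,

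$$|y_i|\le C_1/N\ \text{ outside the interiors of }W,W',\qquad y_i\ge-C_1/N\ \text{ on }W.\tag{12}$$

**Lemma 2.** *After a slip time $t_j$ of $l$, the angle $\psi_l$ decreases to $\pi$ within a time $CN^{3/2}$. It then stays in $(0,\pi)$ for a time at least $cN^2$. Outside the intervals $[t_j,t_j+CN^{7/4}]$, called bursts, $|y_i|\le b$ on $W$. At all times $\sin\phi_i>-0.9$ on the ordinary links of $W$.*

*Proof.* Call $W$ quiet if $|\psi_l|<\beta$ and $y_i<b$ on $W$. This holds initially. While $|\psi_l|\le\beta$ the ordinary links remain below $b$, so $\dot\psi_l<0$ when $|\psi_l|=\beta$. A quiet period can therefore end only in a slip. We follow one slip until $W$ is quiet again, and the lemma follows by induction.

*The first half turn.* At $t_j$, the value $y_l=b$ is the strict maximum of $y$ on $W$. As long as this is so and $\psi_l>\pi$, the angle $\psi_l$ decreases and $y_l$ increases. By the maximum principle no ordinary link can catch up with $y_l$. Thus $y_l\ge b$ until $\psi_l=\pi$, and (10) bounds the duration by $C/b^2=CN^{3/2}$.

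*No other link slips.* Let $\bar\psi_i=O(\sqrt b)$ be the small positive solution of $h_i(\bar\psi_i)=b$, and put $P=\sum_W(\psi_i-\bar\psi_i)_+$. Until the next slip, $\dot P=\sum_{y_i>b}\Delta y_i\le0$. Hence $P\le2\pi$.

Suppose that $\sin\phi_i$ first reaches $-0.9$ on an ordinary link of $W$. Then $y_i\ge1.89$ and $\Delta y_i\ge0$. Since $y\le2.01$, both neighbours have $y\ge1.77$, and so $\sin\phi\le-0.76$ there. Each of the three links has $\psi\ge\arcsin0.99+\arcsin0.76>2.2$, which contradicts $P\le2\pi$.

It follows that $y_l>y_{l\pm1}$ whenever $\psi_l=\pi$. So $\psi_l$ cannot cross $\pi$ upwards.

*No early second slip.* Reset the clock when $\psi_l=\pi$, and write $k=i-l$. Let $\underline\psi$ solve (8) on $W$, with edge values $\underline y=-C_1/N$. Start it from $\underline\psi_l=1$ and $\underline y_i=-C_1/N$ for $i\ne l$. The system is cooperative while $\psi_l\in[0,\pi]$. By (12), $\psi\ge\underline\psi$ up to the first zero $s$ of $\underline\psi_l$. We must show that $s\ge cN^2$.

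Put $v_k=\underline y_k+C_1/N\ge0$. Let $u_0=\underline\psi_l$, and let $u_k\ge0$ be the excess of $\underline\psi_k$ over its initial value for $k\ne0$. At the two edges, let $u_k$ record the mass absorbed there. Since $\underline y<1/2$, at interior sites

$$u_k\le2\rho_kv_k\ \ (k\ne0),\qquad u_0\le\tfrac14+3v_0,\qquad\sum v_k\le2.$$

Test $\dot u=\Delta v$ against constant, piecewise linear and quadratic functions. This gives

$$\sum u_k=1,\qquad\sum k^2u_k\le4t,\qquad\sum_{k>0}ku_k=\sum_{k<0}|k|u_k=\int_0^tv_0,\qquad\int_0^tv_k\le\int_0^tv_0.$$

Let $M=\int_0^sv_0$. Since $u_0(s)=0$, we have $M\ge1/2$. By the Cauchy–Schwarz inequality $M^2\le s$. So it suffices to prove $M\ge cN$, and we may assume that $8M$ is less than the radius of $W$.

Up to time $s$, at least $3/4$ of the mass lies in $|k|\le8M$. Hence $\sum_{|k|\le8M}\rho_kv_k\ge1/6$. Integration in time and Hölder's inequality give

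$$s\le6M\sum_{|k|\le8M}\rho_k\le CN^{1/3}M^{5/3}.$$

Next, $\nabla v$ solves a linear tridiagonal system with positive off-diagonal entries. For such systems the number of sign changes does not increase [17]. Therefore $v$ stays unimodal. At time $s$ we thus have $v_k\le v_0\le C/N$ on one whole side of $l$, say for $k>0$.

Put $\ell=8s/M$, so that $1\le\ell\le CN^{1/3}M^{2/3}$. If $\ell$ reaches the radius of $W$, then $M\ge cN$. Otherwise,

$$M=\sum_{k>0}ku_k\le\frac{C\ell}{N}\sum_{0<k\le\ell}\rho_k+\frac{4s}{\ell}\le CN^{-1/9}M^{10/9}+\frac M2.$$

Again $M\ge cN$.

*Return to a quiet state.* During the time $cN^2$ just found, all cosines on the doubled window are nonnegative. Lemma 1, with $u$ a large multiple of $N^{7/4}$, gives $|y_i|\le b/2$ on $W$. ∎

### C. Phases between bursts

Let $N\epsilon\to a$. Choose reference times $t_N\le t^*$ and put $\tau=(t-t_N)/N^2$. Along a subsequence, $[0,t^*]$ converges to an interval $J$ of values of $\tau$. The slip times of $l$ and $l'$ converge to sequences $\tau_j$ and $\tau_j'$, each with spacing at least $c$.

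**Lemma 3.** *Along a further subsequence, and away from the slip times, $\sum\psi_i\delta_{i/N}$ converges weakly to $\rho w\,dz$, where*

$$\rho\,\partial_\tau w=\partial_z^2w+2\pi\delta_{z_0}\sum_j\delta_{\tau_j}-2\pi\delta_{z_1}\sum_j\delta_{\tau_j'},\tag{13}$$

$$w(z_0,\tau)\ge a,\qquad w(z_1,\tau)\le-a.\tag{14}$$

*Let $\sigma$ be the limit of the first zero of $\psi_l$ after the slip $\tau_j$. Then $\sigma>\tau_j$, and $\sigma\le\tau_{j+1}$ if a further slip occurs. If $\sigma\in J$, then $w(z_0,\sigma^-)=a$.*

*Proof.* By (10), the functions $N^{-1}\int_{t_N}^ty_i\,dt$ are equicontinuous in $(z,\tau)$. Let $V$ be a locally uniform limit. Put $a_k^N=\sum f_k(i/N)\psi_i$, and write $[V]$ for the increment of $V$ over an interval of $\tau$. By (8), the increment of $a_k^N$, with its jumps removed, converges to

$$\int f_k''\,[V]\,dz=-\lambda_k\int\rho f_k\,[V]\,dz.$$

Outside bursts, $\|\psi-\rho y\|_1=o(1)$ by (9). A burst contributes $o(N^2)$ to the time integral of $\sum f_k\psi$, and by (10) also to that of $\sum f_k\rho y$. Hence $\int a_k^N\,d\tau\to\int\rho f_k[V]\,dz$.

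The limits therefore satisfy $\dot a_k=-\lambda_ka_k$, with jumps $2\pi f_k(z_0)$ and $-2\pi f_k(z_1)$. This is (13), with $w=\partial_\tau V$. The inequalities (14) follow from $y_l\ge\epsilon$ and $y_{l'}\le-\epsilon$.

By Lemma 2, all cosines near $l$ are nonnegative for a time $cN^2$ before the first zero of $\psi_l$. By Lemma 1, $Ny$ is bounded and equicontinuous on $W$ at that instant. Its uniform limit must agree with the weak limit $w(\cdot,\sigma^-)$, and $Ny_l=N\epsilon$ at that instant. ∎

Lemma 1 also makes the convergence $Ny_i\to w$ locally uniform away from $z_0$ and $z_1$. The phases between bursts are therefore $\phi_i=\arcsin\big(x_i-w/N+o(1/N)\big)$ there.

Let $P_\tau$ be the semigroup of $\rho^{-1}\partial_z^2$. Its kernel with respect to $\rho\,dz$ is $G_\tau(z,z')=\sum f_k(z)f_k(z')e^{-\lambda_k\tau}$. We use the following standard facts about one-dimensional diffusions [18].

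- The kernel is positive and continuous for $\tau>0$, and it converges exponentially as $\tau\to\infty$.
- On the diagonal it is strictly decreasing in $\tau$ and integrable at $\tau=0$.
- The function $H(\tau)=G_\tau(z_0,z_1)$, extended by zero for $\tau\le0$, is continuous.

The next bound does not involve $B$.

**Lemma 4.** *Let $R$ be the largest number of slips in an interval of unit length in $J$. Then*

$$R+\sup_J\|\rho w\|_1\le C(1+|a|+A),$$

*where $C$ depends only on the limiting profile. If $J$ is unbounded below, the term $A$ can be dropped.*

*Proof.* If $J$ has a left end, $w$ starts from a function bounded by $2A$. Otherwise there is no initial term, and we put $A=0$ below. Let $\|\cdot\|$ be the norm of $L^2(\rho\,dz)$. For small $\eta>0$ put $\tilde w=P_\eta w$ and $S=\sup_J\|\tilde w\|$. Both $R$ and $S$ are finite. We write $o_\eta(1)$ for quantities that depend only on the profile and vanish with $\eta$.

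Test $\rho\tilde w$ against the function $\zeta$ used for (10). Each slip increases the result by at least $\pi$ when $\eta$ is small, and its derivative between slips is $O(S)$. Hence $R\le CS$.

Between slips, $\frac12\|\tilde w\|^2$ decreases at the rate $\int(\partial_z\tilde w)^2dz$. At a slip $\tau_{j+1}$ it jumps by

$$2\pi\big(P_{2\eta}w(\tau_{j+1}^-)\big)(z_0)+2\pi^2G_{2\eta}(z_0,z_0).$$

Slips that coincide are treated one after the other.

Suppose $\tau_{j+1}-\tau_j\le\eta$, and compare $(P_{2\eta}w(\tau_{j+1}^-))(z_0)$ with $w(z_0,\sigma^-)=a$. The contributions of the earlier slips of $l$ have decreased. Those of $l'$ have changed by $o_\eta(1)R$ in total, because $H$ is continuous and converges exponentially. The initial term has changed by at most $4A$.

The remaining slips number $O(1/\eta)$ per unit time, and each gives a jump of at most $C_\eta(1+S)$. So in an interval of length $\Lambda\ge1$ containing $k$ slips, the jumps add up to at most

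$$2\pi k\big(|a|+4A+o_\eta(1)R\big)+C_\eta\Lambda(1+R+S).\tag{15}$$

Since $k\le2\Lambda R$, this is at most $\Lambda Q$, where

$$Q=o_\eta(1)S^2+C(|a|+A)S+C_\eta(1+S).$$

Next put $e(\tau)=|\tilde w-w|(z_0,\tau)+|\tilde w-w|(z_1,\tau)$. The diagonal kernel is monotone and integrable at zero, and $H$ is continuous. Summing over the slips, we find on every unit interval

$$\int e\,d\tau\le o_\eta(1)R+8A.\tag{16}$$

By (14), $\|\tilde w\|\le C(\|\partial_z\tilde w\|_{L^2}+|a|+e)$. The energy balance bounds the mean of $\|\partial_z\tilde w\|_{L^2}^2$ over an interval of length $\Lambda$ by $S^2/\Lambda+Q$. Each such interval therefore contains a time at which

$$\|\tilde w\|^2\le C\big(S^2/\Lambda+Q+a^2+A^2+o_\eta(1)S^2\big).$$

In the rest of the interval, $\|\tilde w\|^2$ grows by at most $2\Lambda Q$. Near a left end of $J$ we start from the initial function instead. Thus

$$S^2\le C\big(S^2/\Lambda+\Lambda Q+a^2+A^2+o_\eta(1)S^2\big).$$

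Choosing first $\Lambda$ large and then $\eta$ small gives $S\le C(1+|a|+A)$. Finally, $\|\rho w(\tau)\|_1\le\|\rho\tilde w(\tau-\eta)\|_1+2\pi R$. Within $\eta$ of a left end, we use the initial function in place of $\tilde w(\tau-\eta)$. ∎

### D. The ring

*Proof of Theorem 1(i).* Suppose that $t^*<\infty$ along a sequence of systems. By (12) and Lemma 2, no ordinary cosine vanishes at $t^*$. So $\|\psi(t^*)\|_1\ge B$.

Apply Lemma 3 with $t_N=t^*$. A weak limit of $\psi(t^*)$ equals $\rho w(0^-)$ plus at most two point masses of size $2\pi$. If $J$ is a single point, $w(0^-)$ means the limit of the initial data.

No mass is lost by cancellation in this limit. Away from $z_0$ and $z_1$ the convergence is uniform by Lemma 1. Within $\eta N$ of $l$, the negative part of $\psi$ has mass at most $\beta+C\eta^{2/3}$ by (9) and (12), and the mirror statement holds at $l'$.

Lemma 4 now gives $B\le C(1+A)+4\pi$, with $C$ independent of $B$. This is false for large $B$. Hence $t^*=\infty$ for large $N$, and Lemma 2 applies at all times. The slip counts differ by a bounded amount because $\sum\psi_i-2\pi(\nu-\nu')$ is constant. ∎

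*Proof of Theorem 1(ii).* Suppose a limit solution has no slips on an open interval of length $\Lambda\ge1$. At the end of it, $w$ is within $Ce^{-\lambda_1\Lambda}$ of its $\rho$-weighted mean $\bar w$. By (14), $|\bar w|\le-a+Ce^{-\lambda_1\Lambda}$.

Let $\bar\xi\in(-1,1)$ be the weighted mean of $\xi$, and put $\gamma=2Ce^{-\lambda_1\Lambda}/(1-|\bar\xi|)$. We construct a locked state at $\epsilon'=\epsilon-\gamma/N$, of the form

$$\phi_i'=\arcsin\big[(1+\epsilon')\xi_i-\chi/N\big].$$

These angles exist for large $N$ if $|\chi|<\gamma-a$. Modulo $2\pi$, and with $\phi$ taken in the slip-free interval,

$$\sum\phi_i'-\sum\phi_i\ \longrightarrow\ (\bar w-\gamma\bar\xi-\chi)\int\rho.$$

Our choice of $\gamma$ ensures $|\bar w-\gamma\bar\xi|<\gamma-a$. By the intermediate value theorem, some admissible $\chi$ makes $\sum\phi_i'$ a multiple of $2\pi$. So a locked state exists at a coupling $K(1+\gamma/N+o(1/N))$. Hence $\alpha\le\gamma$, which is the required bound on $\Lambda$. ∎

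*Proof of Theorem 1(iii).* Let $-\Delta g=\delta_l-\delta_{l'}$, so that $g_l-g_{l'}=m$. For fixed $N$ the sum $\sum g_i\psi_i$ is bounded in time. Its derivative is $-(y_l-y_{l'})\le-2\epsilon$, and its jumps up to time $t$ total $2\pi m\nu(t)+O(1)$. This proves $\bar T\le\pi m/\epsilon$.

For the other bound, take any limit solution with $J=\mathbb R$ and $a\ge1$. Lemma 4 gives $R\le Ca$ and $S\le C_\eta a$. Let $p$ be the number of slips of $l$ per unit time in a long window, and let brackets denote averages over that window. Boundary terms vanish as its length grows, uniformly over limit solutions with the given $a$, and we omit them.

The continuum version of the same balance gives $\langle w(z_0)-w(z_1)\rangle=2\pi\mu p$. Every periodic $f$ satisfies $\int f'^2\ge(f(z_0)-f(z_1))^2/\mu$. Combining these facts with (15) and (16),

$$\frac{(2\pi\mu p-o_\eta(1)a)_+^2}{\mu}\le\Big\langle\int(\partial_z\tilde w)^2dz\Big\rangle\le4\pi pa\,(1+o_\eta(1))+C_\eta a.$$

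Divide by $a^2$, let $a\to\infty$, and then let $\eta\to0$. We obtain $p\le(1+o(1))\,a/(\pi\mu)$.

For large $N$ the same bound holds in every sufficiently late window, since otherwise we could extract a limit that violates it. This proves the lower bound on $\bar T$. ∎

### E. The open chain

For the chain the two slips of the doubled ring coincide, and $w$ is odd. Equation (13) becomes a Dirichlet problem on $[0,1]$ with one source. Write $G(\tau)=\sum_kf_k(z_0)^2e^{-\lambda_k\tau}$, so that (6) reads

$$2\pi\sum_{j\ge1}G(jF)=a.$$

The left side decreases continuously from $\infty$ to $0$, which defines $F$. Its first mode gives the behaviour as $a\to0$. The behaviour as $a\to\infty$ follows from $\int_0^\infty G=z_0(1-z_0)=\mu$.

Let $g$ be the tent function with $g_0=g_N=0$ and $g_l=1$, so that $-\Delta g=\delta_l/m$. For fixed $N$, the ordinary cosines stay bounded away from zero, and $y_l\ge\epsilon>0$. The minimum principle gives $\liminf_{t\to\infty}y_i\ge\epsilon g_i$. So at late times $y\ge0$, and $\psi_i\ge0$ for $i\ne l$. The balance used for Theorem 1(iii) shows that the slips never stop.

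To prove the uniform statement (7), it suffices to treat an arbitrary sequence with $N\epsilon\to a\in[0,A]$. We take a slip time $t_j\ge N^3$ after which $y\ge0$, and use it as the reference time. Then $J=\mathbb R$.

*The case $a>0$.* We have $w(z_0,\tau)=2\pi\sum_{\tau_j<\tau}G(\tau-\tau_j)$. This function is at least $a$ and decreases strictly between slips. Hence the slips extend to both infinities, with intervals $I_j=\tau_j-\tau_{j-1}$ bounded above and below. The time $\sigma$ of Lemma 3 must be the next slip time. Therefore

$$2\pi\sum_{k\ge1}G(\tau_j-\tau_{j-k})=a\qquad\text{for every }j.\tag{17}$$

Shift the sequence so that $I_0$ tends to $\sup I_j$, and pass to a limit. The limit still satisfies (17), and its interval $I_0$ is maximal. For every $k\ge1$,

$$(\tau_0-\tau_{-k})-(\tau_{-1}-\tau_{-1-k})=I_0-I_{-k}\ge0.$$

Subtract (17) at $j=-1$ from (17) at $j=0$. Since $G$ is strictly decreasing, every $I_{-k}$ equals $I_0$. Hence $\sup I_j=F(a)$. The same argument gives $\inf I_j=F(a)$.

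So $T/N^2\to F(a)$. The first term in (7) is $O(N^{3/2})$, which proves (7) in this case.

*The case $a=0$.* After a slip $w(z_0,\tau)>0$, so $\sigma=\infty$ by Lemma 3. At $t_0=t_j+N^2$, Lemma 1 shows that $Ny$ converges uniformly to a function that is positive on $(0,1)$. From $t_0$ until the next slip, $0\le y\le b$, so (9) applies. Put

$$L=\log\frac1{N\epsilon+1/N}\to\infty.$$

Then $\log(1/N\epsilon)-L=\log(1+1/N^2\epsilon)$, which is negligible compared with $L+1/(N\sqrt\epsilon)$. It therefore suffices to prove

$$T\sim N^2L/\lambda_1+\pi m\sqrt{2/\epsilon}.$$

Fix a small $\eta>0$.

*Lower bound.* Let $(\lambda,f)$ be the principal Dirichlet eigenpair of $-\Delta f=\lambda\rho f$ on $[\delta N,(1-\delta)N]$, with $f_l=1$. By the Rayleigh principle, $N^2\lambda\to\lambda_1$ as $N\to\infty$ and then $\delta\to0$.

We have $\rho_i\cos\phi_i\le1+\delta$ on all links. So, for small $c$, the function $cN^{-1}e^{-(1+\delta)\lambda(t-t_0)}f$ is a subsolution of (4) lying below $y$ until $\psi_l$ first vanishes. For small $\delta$ it follows that $y_l\ge\epsilon+N^{-2}$, and hence $\psi_l\ge1/N$, up to the time $t_0+(1-\eta)N^2L/\lambda_1$. If $N^2\epsilon$ is bounded below, the square-root term is negligible and the lower bound is proved.

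Suppose instead that $N^2\epsilon\to0$, and fix a large $\Gamma$. There is a later interval on which $\psi_l$ passes from $\Gamma\sqrt\epsilon$ to $-\Gamma\sqrt\epsilon$ while staying between these values. On it, $y_l\le b':=(1+\Gamma^2)\epsilon$. Put $\bar\psi_i=h_i^{-1}(b')$ and

$$q=\psi_l+\sum_{i\ne l}g_i\min(\psi_i,\bar\psi_i).$$

The part removed by the truncation does not increase, since

$$\frac d{dt}\sum_{i\ne l}g_i(\psi_i-\bar\psi_i)_+\le\sum_ig_i\,\Delta(y-b')_{+,i}=-\frac{(y_l-b')_+}{m}=0.$$

Hence $m\dot q\ge-y_l$. By (9), $q-\psi_l=O(N\epsilon)=o(\sqrt\epsilon)$. Therefore

$$m\dot q\ge-(1+o(1))(\epsilon+q^2/2).$$

The passage takes at least $(1-o(1))\,2m\sqrt{2/\epsilon}\,\arctan(\Gamma/\sqrt2)$. Letting $\Gamma\to\infty$ and $\eta\to0$ proves the lower bound.

*Upper bound.* Now let $(\lambda,f)$ be the principal eigenpair on the whole chain, with the weight at $l$ replaced by $\delta N$ and with $f_l=1$. Again $N^2\lambda\to\lambda_1$ as $N\to\infty$ and then $\delta\to0$. By concavity, $g\le f\le C$.

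Since $y_l\ge\psi_l^2/3$, we have $\delta Ny_l\ge|\psi_l|-1/(\delta N)$. With (9), this shows that $q_f=\sum f_i\psi_i$ satisfies

$$\dot q_f\le-(1-o(1))\lambda q_f+\frac{\lambda}{\delta N}.$$

Choose $\delta$ small. At time $t_0+(1+\eta)N^2L/\lambda_1$, unless the next slip has already occurred, $q_f\le C_\eta(N\epsilon+1/N)$.

From that time on, use

$$q=\sum_i\big[(1-\eta)g_i+\eta f_i\big]\psi_i\le q_f,\qquad d=q-\psi_l\ge0.$$

Put $\gamma=\eta\lambda m/2$, which is of order $1/N$. Equations (8) and (9) give

$$m\dot q\le-(1-2\eta)\Big[\epsilon+\tfrac12(q-d)^2+\gamma d\Big].$$

For $q\ge\gamma$ the bracket is at least $\epsilon+\gamma^2/2$. So $q$ falls to $\gamma$ within a further time $C_\eta N^2=o(N^2L)$.

For $q\le\gamma$ the bracket is at least $\epsilon+q^2/2$. This would drive $q$ to $-\infty$ within a time $(1-2\eta)^{-1}\pi m\sqrt{2/\epsilon}$. But $q\ge\psi_l\ge-\beta$ until the next slip, so that slip must occur first. Letting $\eta\to0$ completes the proof of Theorem 2. ∎

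### F. Random frequencies

**Proposition.** *Let the $\omega_i$ be independent and identically distributed, with finite variance and a bounded density. Then the profiles $\xi_i$ converge in law to a Brownian bridge normalized as in Sec. II A. The sums in (H), divided by $N$, are tight.*

The extrema of a Brownian bridge are almost surely unique and different in modulus. By Skorokhod's representation theorem, every subsequence has a further subsequence along which the samples can be coupled so that (H) holds almost surely. Both theorems therefore apply to random frequencies, with $\rho$, $\mu$, $\lambda_1$ and $F$ determined by the bridge.

*Proof.* Convergence is Donsker's theorem. Put $D_i=(\max X-X_i)/\sqrt N$. The range of $X$ is of order $\sqrt N$, so by symmetry it suffices to show that $N^{-1}\sum_{D_i>0}D_i^{-3/2}$ is tight. By cyclic exchangeability, each $D_i$ has the law of $D_0=\max X/\sqrt N$.

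We use Spitzer's identity [19]. For exchangeable increments, $\max X$ has the law of $\sum_C(Z_C)_+$. The sum is over the cycles $C$ of an independent uniform permutation, and $Z_C$ is the sum of the increments indexed by $C$. In our case $\sum_CZ_C=0$. So $0<\sum_C(Z_C)_+\le v$ requires at least two cycles, with $|Z_C|\le v$ for each of them.

By the local limit theorem, a sum of $k$ frequencies has density at most $C/\sqrt k$. Split the indices into two or three blocks and condition on the frequencies in the largest. The sums over the other blocks are mapped affinely to their values of $Z$, with Jacobian at least $1/3$.

Suppose there are exactly two cycles, and the one containing the index 1 has length $k$. This has probability $1/[N(N-k)]$. The total contribution of this case is at most

$$\sum_k\frac{Cv}{N(N-k)}\sqrt{\frac N{k(N-k)}}\le\frac{Cv}N.$$

Suppose there are at least three cycles. The first two have lengths $k_1,k_2$ with probability $1/[N(N-k_1)]$. Put $k_3=N-k_1-k_2$. Both block sums are then at most $v$ in modulus with probability at most $Cv^2\sqrt{N/(k_1k_2k_3)}$. Summing first over $k_2$, and using $\min(1,x)\le x^{7/8}$, we bound this case by

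$$\frac{Cv^2}N+\frac1N\sum_{j\le N}\min\Big(1,\frac{Cv^2}j\Big)\le C\Big(\frac v{\sqrt N}\Big)^{7/4}\qquad(v\le\sqrt N).$$

Therefore

$$\Pr(0<D_0\le u)\le C\big(uN^{-1/2}+u^{7/4}\big),\qquad u\le1.\tag{18}$$

By a union bound, with probability tending to one no $D_i$ lies in $(0,N^{-3/4}]$. Integrating (18) shows that $\mathbb E[D_0^{-3/2};\,D_0>N^{-3/4}]$ is bounded. Markov's inequality finishes the proof. ∎

## III. Summary and conclusions

Near complete synchronization, a large ring has two critical links. Each slip at one of them adds a point source to a weighted heat equation, and the next slip must wait until diffusion has restored the load on that link.

For a ring with $K_c-K$ of order $K_c/N$, the resulting interval is of order $N^2/K$, whereas Eq. (1) predicts $N^{1/2}/K$. As $N(K_c-K)/K_c$ becomes large, the mean interval approaches $3\pi m/(K_c-K)$. For the open chain, and for the symmetric motions of a mirror-symmetric ring, Eq. (7) gives the whole crossover. It corrects the prefactor of Eq. (1) by the factor $2m$, and it confines the square-root law to $(K_c-K)/K_c\ll(N\log N)^{-2}$.

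The results have three limits. They concern trajectories that start nearly locked, and do not exclude other attractors. The linear law is proved with $N\to\infty$ taken before $N\epsilon\to\infty$. For a ring without symmetry we have obtained the limiting dynamics, the bounds and the linear law, but no closed formula like (6). There the delayed interaction between the two critical links also enters.
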